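\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\COST}{\mathsf{COST}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\HC}{\textsf{HC}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Approximation Schemes for Hierarchical Clustering\\ and a Sharp Threshold for Kernel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the approximability of Dasgupta's cost on kernel similarity graphs changes abruptly at the inverse-square law. Suppose that similarity decays no faster than $\dist^{-p}$ for some $p<2$, in an arbitrary metric space. Then an $O(1)$-approximate hierarchical clustering tree can be constructed in nearly-linear time, and a $(1+\eps)$-approximate one in polynomial time, with no assumption on the clusters or the spectrum. For decay $\dist^{-p}$ with $p>2$, and for the Gaussian kernel, the problem in $\mathbb{R}^3$ is as hard as on arbitrary cubic graphs, where recent work rules out every constant ratio. Our framework also achieves the ratio $(1+\eps)/\min\{1,\lambda_{k+1}\}$ on every weighted graph, for fixed $k$ and $\lambda_{k+1}=\Omega(1)$. This gives an approximation scheme for graphs of bounded threshold rank.
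\end{abstract}

\section{Introduction}

Hierarchical clustering (\HC) organises a dataset into a binary tree of nested clusters. Dasgupta~\cite{Das16} formulated it as an optimisation problem on a similarity graph, in which every edge pays its weight times the size of the smallest cluster containing both of its endpoints. The best known approximation ratio for general graphs is $O(\sqrt{\log n})$, and the Small Set Expansion Hypothesis excludes every constant ratio~\cite{CC17}. One therefore wants to know which of the graphs arising in data analysis can be clustered almost optimally.

Laenen, Manghiuc and Sun~\cite{LMS23} gave a nearly-linear time $O(1)$-approximation for graphs with a constant number of well-separated clusters. Their work leaves two questions. First, similarity graphs are commonly built by applying a kernel to the distances between data points. Such a graph may have any number of clusters at any number of scales, and no eigen-gap. Does its geometric origin help? Secondly, a constant ratio says little inside a cluster, since every tree of a regular expander is $O(1)$-approximate. When can the ratio be brought down to $1+\eps$?

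In this paper we show that the answer to the first question depends on the tail of the kernel, and we give approximation schemes in both settings.
\begin{itemize}
\item For kernels that decay no faster than $\dist^{-p}$ with $p<2$, we construct an $O(1/(2-p))$-approximate tree in nearly-linear time (Theorem~\ref{thm:fast}), and a $(1+\eps)$-approximate tree in time $f(p,\eps)\cdot n^{O(1)}$ (Theorem~\ref{thm:ptas}). Both results hold in every metric space.
\item For kernels that decay at least as fast as $\dist^{-p}$ with $p>2$, point sets in $\mathbb{R}^3$ are as hard as cubic graphs (Theorem~\ref{thm:hard}). By recent results of OpenAI~\cite{OAI26} and Bonnet~\cite{Bon26}, every constant ratio is then \textsf{NP}-hard to achieve. Hence the exponent $2$ cannot be increased.
\item For every weighted graph with $\lambda_{k+1}\geq\lambda$, where $0<\lambda\leq1$, we achieve the ratio $(1+\eps)/\lambda$ in time $f(k,\lambda,\eps)\cdot n^{O(1)}$ (Theorem~\ref{thm:spectral}). The ratio in~\cite{LMS23} is $2^{O(k)}/\lambda^{10}$, and it requires $\lambda_k$ to be small.
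\end{itemize}

Our results for kernel graphs rest on one geometric fact. If $p<2$, then every vertex set has a cut whose \emph{average} similarity is at most a constant times the \emph{smallest} similarity in the set. Applying such cuts recursively gives our first algorithm. Alternating them with the merging step of average linkage partitions the data into cells of small diameter, with bounded average similarity between any two cells. We show that, at a suitable scale, some nearly optimal solution keeps these cells intact. Contracting them leaves a dense instance.

Our results do not cover the critical exponent $p=2$, which includes the Cauchy kernel. The running time of our two schemes grows very quickly with $1/\eps$, and we report no experiments.

\section{Related Work}

Dasgupta~\cite{Das16} analysed the recursive sparsest cut algorithm. Charikar and Chatziafratis~\cite{CC17} showed that it loses only a constant factor over the sparsest cut subroutine, which gives the ratio $O(\sqrt{\log n})$ by~\cite{ARV09}. Hardness under the Small Set Expansion Hypothesis was shown in~\cite{CC17,RP17}.

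Better ratios are known under structural assumptions. Cohen-Addad et al.~\cite{CKMM19} solved the problem exactly on \emph{ground-truth inputs}, whose weights come from an ultrametric, and approximately on bounded perturbations of these. The class that we study contains the ground-truth inputs, and these results are the closest predecessors of Theorem~\ref{thm:fast}. A ratio of $1+o(1)$ is known for a hierarchical stochastic block model~\cite{CKM17}. Well-clustered graphs were studied in~\cite{MS21,LMS23}, and Kapralov et al.~\cite{KKLMW} estimate their optimal cost in sublinear time.

Geometric inputs have mainly been considered under maximisation objectives. Charikar et al.~\cite{CCNY19} studied the Moseley--Wang objective on Gaussian kernel graphs, and approximation schemes for dense and for metric instances appear in~\cite{VCC21,AV23}. These objectives have a constant-factor approximation on all graphs, and a relative guarantee for them does not transfer to Dasgupta's cost. We know of no earlier approximation scheme for Dasgupta's cost on kernel graphs.

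Finally, we use several known ideas. We combine the scale-by-scale view of the cost~\cite{CC17,RP17} with shifting~\cite{Bak94} and with trees of constant size, as in~\cite{VCC21}. Lemma~\ref{lem:solver} is a variant of the algorithms for dense and low threshold rank instances~\cite{FK99,BRS11,GS11}, and it uses the regression sampling of~\cite{DMM06}. The ratio $(1+\eps)/\lambda$ was obtained for flat partitioning problems by Guruswami and Sinop~\cite{GS11}. The potential in Lemma~\ref{lem:cells} is the objective of correlation clustering~\cite{BBC04}. The exponent $2$ is also critical for one-dimensional long-range percolation~\cite{NS86}.

\section{Preliminaries}

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:hc} recalls Dasgupta's cost, and Section~\ref{sec:kernel} defines our class of kernel graphs.

\subsection{Notation}\label{sec:notation}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, non-negative weights, and no loops or isolated vertices. For disjoint $X,Y\subseteq V$, let $w(X,Y)$ be the total weight between them, and let $d_u\triangleq\sum_v w(u,v)$. The eigenvalues of the normalised Laplacian $\mathcal{L}=\mathbf{I}-\mathbf{D}^{-1/2}\mathbf{A}\mathbf{D}^{-1/2}$ are $\lambda_1\leq\dots\leq\lambda_n$. We set $\lambda_j=1$ for $j>n$.

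We count arithmetic operations, and we treat eigenvectors and optima of convex quadratic programs as exact. Polynomial running times may also depend polynomially on the logarithm of the ratio between the largest and smallest positive weights. Our randomised algorithms succeed with high probability.

\subsection{Hierarchical Clustering}\label{sec:hc}

An \HC\ tree $\tree$ is a rooted binary tree with leaf set $V$. For $u\neq v$, let $h_\tree(u,v)$ be the number of leaves below the lowest common ancestor of $u$ and $v$. Dasgupta's cost is
\[
\COST_G(\tree)\triangleq\sum_{\{u,v\}\in E}w(u,v)\cdot h_\tree(u,v),\qquad \OPT_G\triangleq\min_\tree\COST_G(\tree).
\]
For distinct $u,v,z$ it holds that $h_\tree(u,z)\leq\max\{h_\tree(u,v),h_\tree(v,z)\}$. Moreover, for $a\geq1$, a set in which all pairs satisfy $h_\tree\leq a$ has at most $a$ elements. Restricting $\tree$ to a subset of its leaves does not increase $h_\tree$.

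\begin{fact}[\cite{Das16}]\label{fact:clique}
Every \HC\ tree of the unweighted clique on $c$ vertices has cost $(c^3-c)/3$.
\end{fact}

\subsection{Kernel Graphs}\label{sec:kernel}

\begin{definition}
For $p>0$, a graph is \emph{$p$-metric} if $w(u,v)>0$ for all $u\neq v$, and $\dist(u,v)\triangleq w(u,v)^{-1/p}$ satisfies the triangle inequality. We set $\dist(u,u)\triangleq0$.
\end{definition}

Suppose that $w(u,v)=\kappa(r_{uv})$, where $r$ is any metric, the kernel $\kappa$ is positive and non-increasing, and $x^p\kappa(x)$ is non-decreasing in $x$. Then the graph is $p$-metric. Indeed, $\psi=\kappa^{-1/p}$ is non-decreasing and $\psi(x)/x$ is non-increasing, so $\psi$ is subadditive.

For example, the kernels $1/x$, $1/(1+x)$ and $(1+x^2)^{-1/2}$ give $1$-metric graphs. The rational quadratic kernel $(1+x^2/a)^{-a}$ gives $2a$-metric graphs. All of this holds at every bandwidth. Ground-truth inputs with positive weights are $p$-metric for every $p>0$.

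A $p$-metric graph need not be well-clustered. For $w(i,j)=|i-j|^{-3/2}$ on $\{1,\dots,n\}$, a partition into $k$ equal intervals shows that $\lambda_k=O(\sqrt{k/n})$.

\section{Hierarchical Clustering via Labellings}\label{sec:framework}

The algorithms of~\cite{MS21,LMS23} split every cluster according to the degrees of its vertices, and ignore its remaining structure. This loses a constant factor. In this section we give a framework that loses only a factor of $1+O(\eps)$. It reduces \HC\ to a problem with a constant number of labels, and solves that problem when the relevant matrix has few large eigenvalues. The two lemmas of this section are proved in Appendix~\ref{app}.

Fix $0<\eps\leq1/10$ and a penalty $\beta\geq0$. We set
\[
J\triangleq\left\lceil\frac{6+2\beta}{\eps}\right\rceil,\qquad
\Lambda_0\triangleq\left\lceil\frac{J+1}{\log_2(1+\eps)}\right\rceil,\qquad
q\triangleq(\Lambda_0+1)(1+2^{J+2}\Lambda_0).
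\]
An \emph{instance} consists of a set $S\subseteq V$ and a number $t\geq1$ with $2t<|S|\leq2^{J+1}t$. In particular, $|S|\leq qt$. Let $s_j\triangleq(1+\eps)^jt$, and let $\Lambda\leq\Lambda_0$ be the least integer with $s_\Lambda\geq|S|$.

\begin{definition}
A \emph{template} is a rooted tree with at most $q$ nodes whose leaves all have depth $\Lambda$. A \emph{labelling} $\sigma$ maps $S$ to these leaves, and $S_N$ denotes the set of vertices mapped into the subtree of a node $N$. The labelling is \emph{$b$-feasible} if $|S_N|\leq b\cdot s_j$ for every $j$ and every node $N$ of height $j$. It is \emph{feasible} if it is $1$-feasible.
\end{definition}

Let $c_\sigma(u,v)\triangleq0$ if $\sigma(u)=\sigma(v)$. Otherwise, let $c_\sigma(u,v)\triangleq s_j+\beta t$, where $j$ is the height of the lowest common ancestor of the two labels. We define
\begin{equation}\label{eq:cost}
\cost(\sigma)\triangleq\sum_{\{u,v\}\subseteq S}w(u,v)\,c_\sigma(u,v)=\sum_Ny_N\cdot w(S_N,S\setminus S_N).
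\end{equation}
Here $y_N\triangleq(s_1+\beta t)/2$ for a leaf, $y_N\triangleq(s_{j+1}-s_j)/2$ for a node of height $0<j<\Lambda$, and $y_N\triangleq0$ for the root. The nodes of each height partition $S$, so every $u\in S$ satisfies
\begin{equation}\label{eq:ysum}
\sum_{N:\,u\in S_N}y_N=\frac{s_\Lambda+\beta t}{2}.
\end{equation}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\alpha\geq1$. Suppose that, for every instance and every template whose cheapest feasible labelling has cost $Z$, an algorithm returns a $(1+2\eps)$-feasible labelling of cost at most
\[
\alpha Z+\frac{\beta}{4}\cdot2^Jt\cdot w(S,V\setminus S).
\]
Then an $\alpha(1+2\eps)^2$-approximate \HC\ tree can be constructed with $O_{\eps,\beta}(n)$ calls to this algorithm and polynomial additional time.
\end{lemma}

For the second lemma, fix an instance, a template, a partition $\mathcal{C}$ of $S$ into \emph{cells}, and weights $\mu_A>0$ for $A\in\mathcal{C}$. Let $\mathbf{M}$ be the matrix with zero diagonal and entries
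\[
\mathbf{M}_{AB}\triangleq\frac{w(A,B)}{\sqrt{\mu_A\mu_B}}\qquad(A\neq B).
\]
Let $\mathbf{P}$ be the orthogonal projection onto the eigenvectors of its $k$ largest eigenvalues, with $\mathbf{P}=\mathbf{I}$ if $|\mathcal{C}|\leq k$. For a labelling that is constant on cells, we define $x_N\in\mathbb{R}^{\mathcal{C}}$ by $x_N(A)=\sqrt{\mu_A}$ if $A\subseteq S_N$, and $x_N(A)=0$ otherwise.

\begin{lemma}[Labelling]\label{lem:solver}
Suppose that $\mathbf{M}\preceq\rho(\mathbf{I}-\mathbf{P})+\Gamma\mathbf{P}$ for given $\rho,\Gamma\geq0$, and let $b\geq1$ and $0<\eta\leq1$. There is a randomised algorithm with running time $f(k,q,\eps,\eta)\cdot n^{O(1)}$ and the following guarantee. For any fixed $b$-feasible labelling $\sigma$ that is constant on cells, with associated vectors $x_N$, it returns a $(b+\eps)$-feasible labelling of cost at most
\[
(1+\eta)\Big(\cost(\sigma)+(\rho+\eta\Gamma)\sum_Ny_N\|(\mathbf{I}-\mathbf{P})x_N\|^2\Big).
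\]
\end{lemma}

\section{Algorithms}

This section presents three algorithms. The first two are for $p$-metric graphs, and the third is for well-clustered graphs. For $0<p<2$ we write
\[
K\triangleq\frac{2592}{2-p},\qquad w_{\min}(C)\triangleq\min_{u\neq v\in C}w(u,v).
\]

\subsection{The First Algorithm}

A $p$-metric graph has $\binom n2$ edges, so the following running time is nearly-linear in its size.

\begin{theorem}\label{thm:fast}
Given a $p$-metric graph $G$ with $0<p<2$, a deterministic algorithm constructs in $O(n^2\log n)$ time an \HC\ tree $\tree$ with $\COST_G(\tree)\leq K\cdot\OPT_G$.
\end{theorem}

\subsubsection{Overview of the Algorithm}

The algorithm splits a set $C$ of $m\geq2$ vertices as follows, and recurses on both parts.
\begin{enumerate}
\item Pick any pivot in $C$, and sort $C$ by distance from the pivot. Let the distances be $0=a_1\leq\dots\leq a_m=\Delta$.
\item Give the $j$-th vertex the width $b_j\triangleq\Delta\big/\big(9\sqrt{m\cdot\min\{j,m+1-j\}}\big)$.
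\item Find an index $1\leq i<m$ such that
\begin{equation}\label{eq:good}
a_l-a_j\geq b_j+\dots+b_l\qquad\text{for all }j\leq i<l.
\end{equation}
Let $X$ consist of the first $i$ vertices, and let $Y\triangleq C\setminus X$.
\end{enumerate}
Condition~\eqref{eq:good} says that the vertices do not accumulate near the cut at any scale. The widths are larger at both ends of the order because an unbalanced cut has a smaller budget.

\begin{lemma}\label{lem:sweep}
An index satisfying~\eqref{eq:good} exists and can be found in $O(m\log m)$ time. The resulting cut satisfies
\[
w(X,Y)\leq K\cdot w_{\min}(C)\cdot|X||Y|.
\]
\end{lemma}

\begin{proof}
For existence we use the covering argument behind the Hardy--Littlewood maximal inequality. Since $\sum_{j\leq m}j^{-1/2}\leq2\sqrt m$, we have $\sum_jb_j\leq4\Delta/9$. For $j<l$, call the interval $[a_j,a_l]$ \emph{bad} if $a_l-a_j<b_j+\dots+b_l$. Take a minimal family of bad intervals with the same union as all of them. No point lies in three of its members, so their total length is at most $2\sum_jb_j<\Delta$. Hence some $\theta\in(0,\Delta)$ lies in no bad interval and differs from every $a_j$. The index $i=|\{j:a_j<\theta\}|$ satisfies~\eqref{eq:good}.

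With $B_j\triangleq b_1+\dots+b_j$, condition~\eqref{eq:good} reads
\[
\min_{l>i}(a_l-B_l)\geq\max_{j\leq i}(a_j-B_{j-1}).
\]
After sorting, all indices can therefore be tested in $O(m)$ time.

To bound the cut, assume that $i\leq m/2$. The other case follows by reversing the indices. For every $r\geq1$ there are at most $\min\{r,i\}$ pairs $j\leq i<l$ with $l-j=r$. For such a pair, all indices between $j$ and $l$ are at most $i+r$. By the triangle inequality and~\eqref{eq:good}, the distance between the two vertices is at least $r\Delta/(9\sqrt{m(i+r)})$.

Since $p<2$, we have $\min\{r,i\}\cdot(i+r)^{p/2}\leq2i\,r^{p/2}$. Therefore,
\[
w(X,Y)\leq\sum_{r=1}^m\min\{r,i\}\left(\frac{9\sqrt{m(i+r)}}{r\Delta}\right)^p
\leq\frac{162\,i\,m^{p/2}}{\Delta^p}\sum_{r=1}^mr^{-p/2}
\leq\frac{324\,i\,m}{(2-p)\Delta^p}.
\]
Finally, $m\leq2(m-i)$. The diameter of $C$ is at most $2\Delta$, so $\Delta^{-p}\leq4w_{\min}(C)$. These bounds prove the statement.
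\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:fast}}

There are $n-1$ splits, which gives the running time. Let $G'$ be the graph with weights $w'(u,v)\triangleq w_{\min}(C)$, where $C$ is the smallest cluster of $\tree$ containing $u$ and $v$. Then $w'\leq w$, and Lemma~\ref{lem:sweep} gives
\[
\COST_G(\tree)=\sum_{C=X\cup Y}|C|\cdot w(X,Y)\leq K\cdot\COST_{G'}(\tree).
\]
For every $\omega>0$, the pairs with $w'\geq\omega$ form disjoint cliques on the maximal clusters $C$ with $w_{\min}(C)\geq\omega$. By Fact~\ref{fact:clique}, $\tree$ pays exactly $(|C|^3-|C|)/3$ for such a clique, and every tree pays at least this amount. Integrating over $\omega$ shows that $\COST_{G'}(\tree)=\OPT_{G'}\leq\OPT_G$. \qed

\subsection{The Second Algorithm}

\begin{theorem}\label{thm:ptas}
For every $0<p<2$ and $\eps>0$, a randomised algorithm constructs a $(1+\eps)$-approximate \HC\ tree of any $p$-metric graph in time $f(p,\eps)\cdot n^{O(1)}$.
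\end{theorem}

\subsubsection{Overview of the Algorithm}

We apply Lemma~\ref{lem:reduction} with $\beta=0$. For a given instance and template, the algorithm tries a range of powers of two $\tau$. For each of them, it partitions $S$ into the cells of the next lemma and applies Lemma~\ref{lem:solver}. It keeps the cheapest $(1+2\eps)$-feasible labelling found.

\begin{lemma}\label{lem:cells}
For every $S\subseteq V$ and $\tau>0$, one can compute in polynomial time a partition $\mathcal{C}_\tau$ of $S$ with the following properties:
\begin{enumerate}
\item[(C1)] $w(A,B)\leq2\tau|A||B|$ for all distinct cells $A,B$;
\item[(C2)] $w(u,v)\geq\tau/(2K)$ for all distinct $u,v$ in the same cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the single cell $S$. As long as possible, merge two cells that violate (C1), or use Lemma~\ref{lem:sweep} to split a cell that violates (C2). Consider the potential $\sum(w(u,v)-\tau)$, where the sum is over all pairs lying in different cells. It starts at $0$ and is always at least $-\tau|S|^2/2$. A merge decreases it by more than $\tau$. A split has $w(X,Y)<\tau|X||Y|/2$, and so decreases it by more than $\tau/2$. Hence the process stops after at most $|S|^2$ steps.
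\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:ptas}}

Assume that $\eps\leq1/10$, and fix an instance and a template. Let $\sigma$ be a cheapest feasible labelling, and let $Z$ be its cost. Since $|S|>t$ and all weights are positive, we have $Z>0$. We define
\[
K'\triangleq\frac{18K}{\eps^2},\qquad J'\triangleq\left\lceil\frac{2K'}{\eps}\right\rceil,\qquad\tau_1\triangleq\frac{qZ}{\eps^2t^3}.
\]
The key step is to show that the cells at some scale close to $\tau_1$ can be kept intact.

\begin{lemma}\label{lem:intact}
For some power of two $\tau\in[\tau_1,2^{J'}\tau_1)$, there is a $(1+\eps)$-feasible labelling that is constant on the cells of $\mathcal{C}_\tau$ and has cost $(1+O(\eps))Z$.
\end{lemma}

\begin{proof}
Let
\[
F(\tau)\triangleq\tau\sum_{\substack{\{u,v\}\subseteq S\\ w(u,v)\geq\tau/K'}}c_\sigma(u,v).
\]
The powers of two up to $K'w(u,v)$ sum to at most $2K'w(u,v)$. Hence the sum of $F$ over all powers of two is at most $2K'Z$. The stated range contains $J'$ such powers, and we fix one with $F(\tau)\leq\eps Z$.

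Independently for each cell, choose one of its vertices uniformly at random, and give the whole cell the label of this vertex under $\sigma$. Call the resulting labelling $\sigma'$. Pairs inside a cell cost nothing, and the expected cost between two cells $A\neq B$ is
\begin{equation}\label{eq:AB}
\frac{w(A,B)}{|A||B|}\sum_{u\in A,\,v\in B}c_\sigma(u,v).
\end{equation}
By (C2), every cell has diameter at most $R\triangleq(2K/\tau)^{1/p}$. We distinguish two cases.

\emph{Case 1: $\dist(A,B)\geq R/\eps$.} All distances between $A$ and $B$ are within a factor of $1+2\eps$ of each other. Hence all weights between them are within a factor of $(1+2\eps)^2$, and~\eqref{eq:AB} is at most $(1+2\eps)^2$ times the cost of $\sigma$ between $A$ and $B$.

\emph{Case 2: $\dist(A,B)<R/\eps$.} All distances between $A$ and $B$ are at most $3R/\eps$. Hence all weights between them are at least $(\eps/3)^2\tau/(2K)=\tau/K'$. By (C1), the sum of~\eqref{eq:AB} over all such pairs of cells is at most $2F(\tau)$.

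Combining the two cases gives
\[
\E[\cost(\sigma')]\leq\big((1+2\eps)^2+2\eps\big)Z.
\]

Next we analyse feasibility. The number of vertices that $\sigma'$ maps below a node $N$ has mean $|S_N|$ and variance $\sum_A|A\cap S_N|\cdot|A\setminus S_N|$, where $S_N$ refers to $\sigma$. This sum counts pairs that lie in one cell and have different labels under $\sigma$. Each such pair has $w\geq\tau/K'$ and $c_\sigma\geq t$. The variance is therefore at most
\[
\frac{F(\tau)}{\tau t}\leq\frac{\eps Z}{\tau_1t}=\frac{\eps^3t^2}{q}.
\]
By Chebyshev's inequality and a union bound, with probability at least $1-\eps$ no node exceeds its mean by more than $\eps t$. In that event $\sigma'$ is $(1+\eps)$-feasible. Conditioning on the event increases the expected cost by a factor of at most $1/(1-\eps)$, which proves the lemma.
\end{proof}

We have $t\cdot w_{\min}(V)\leq Z\leq2n\sum_{e\in E}w(e)$. So the algorithm can try every power of two that might lie in the range of Lemma~\ref{lem:intact}. Consider the value $\tau$ given by that lemma, and write $s\triangleq|S|$. We apply Lemma~\ref{lem:solver} to $\mathcal{C}_\tau$ with
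\[
\mu_A=|A|,\quad b=1+\eps,\quad\eta=\frac{\eps^3}{2^{J'+2}q^4},\quad k=\lceil\eta^{-2}\rceil,\quad\Gamma=2\tau s,\quad\rho=\eta\Gamma.
\]
By (C1), it holds that $\|\mathbf{M}\|_F^2\leq4\tau^2\sum_{A,B}|A||B|=\Gamma^2$. Hence every eigenvalue of $\mathbf{M}$ is at most $\Gamma$, and all but the $k$ largest are at most $\rho$. This is the hypothesis of Lemma~\ref{lem:solver}.

By~\eqref{eq:ysum}, we have $\sum_Ny_N\|x_N\|^2=s\cdot s_\Lambda/2\leq s^2$. Since $s\leq qt$, the additive term in Lemma~\ref{lem:solver} is at most
\[
2\eta\Gamma s^2=4\eta\tau s^3\leq\frac{4\eta\cdot2^{J'}q^4Z}{\eps^2}=\eps Z.
\]
We thus obtain a $(1+2\eps)$-feasible labelling of cost $(1+O(\eps))Z$. The parameters $k$, $q$ and $\eta$ depend only on $p$ and $\eps$. Applying Lemma~\ref{lem:reduction} and rescaling $\eps$ completes the proof. \qed

\subsection{The Third Algorithm}

The same framework applies to well-clustered graphs. We make no assumption on $\lambda_k$, the degrees, or the sizes of the clusters.

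\begin{theorem}\label{thm:spectral}
Let $k\geq1$, $0<\lambda\leq1$ and $\eps>0$. Given a weighted graph $G$ with $\lambda_{k+1}\geq\lambda$, a randomised algorithm constructs in time $f(k,\lambda,\eps)\cdot n^{O(1)}$ an \HC\ tree $\tree$ with
\[
\COST_G(\tree)\leq\frac{1+\eps}{\lambda}\cdot\OPT_G.
\]
\end{theorem}

An induced subgraph $G[S]$ need not have an eigen-gap. We therefore normalise by the degrees in $G$. This charges us again for the edges leaving $S$, and the penalty $\beta$ pays for that charge.

\begin{proof}
Assume that $\eps\leq1/10$, and set $\beta=8/\lambda$. Fix an instance and a template, and let $\sigma$ be a cheapest feasible labelling, of cost $Z$. We apply Lemma~\ref{lem:solver} with singleton cells and
\[
\mu_u=d_u,\quad b=1,\quad\eta=\eps,\quad\Gamma=1,\quad\rho=1-\lambda.
\]
The matrix $\mathbf{M}$ is a principal submatrix of $\mathbf{I}-\mathcal{L}$. By Cauchy interlacing, $\mathbf{M}\preceq(1-\lambda)(\mathbf{I}-\mathbf{P})+\mathbf{P}$, as the lemma requires. This inequality also gives
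\[
\lambda\|(\mathbf{I}-\mathbf{P})x_N\|^2\leq x_N^{\top}(\mathbf{I}-\mathbf{M})x_N=w(S_N,V\setminus S_N).
\]
We have $s_\Lambda\leq2.2\cdot2^Jt$ and $\beta\leq2^J$. Summing over $N$ and using~\eqref{eq:cost} and~\eqref{eq:ysum}, we obtain
\[
\lambda\sum_Ny_N\|(\mathbf{I}-\mathbf{P})x_N\|^2\leq Z+1.6\cdot2^Jt\cdot w(S,V\setminus S).
\]
Hence the returned labelling is $(1+\eps)$-feasible, and its cost is at most
\[
\frac{(1+\eps)^2}{\lambda}\,Z+\frac2\lambda\cdot2^Jt\cdot w(S,V\setminus S).
\]
Since $2/\lambda=\beta/4$, the theorem follows from Lemma~\ref{lem:reduction} after rescaling $\eps$.
\end{proof}

Theorem~\ref{thm:spectral} gives an approximation scheme for every family of bounded threshold rank, that is, whenever the number of eigenvalues below $1-\eps$ is bounded by a function of $\eps$. The following special case is easy to check on a given graph.

\begin{corollary}
Let $k_G\triangleq\sum_u\max_vw(u,v)/d_u$. A $(1+\eps)$-approximate \HC\ tree can be constructed in time $f(k_G,\eps)\cdot n^{O(1)}$.
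\end{corollary}

\begin{proof}
By the AM--GM inequality,
\[
\|\mathbf{I}-\mathcal{L}\|_F^2=\sum_{u,v}\frac{w(u,v)^2}{d_ud_v}\leq\sum_{u,v}\frac{w(u,v)^2}{d_u^2}\leq k_G.
\]
Hence $\lambda_{k+1}\geq1-\eps$ for $k=\lceil k_G/\eps^2\rceil$, and Theorem~\ref{thm:spectral} applies.
\end{proof}

For instance, a Gaussian kernel graph has $k_G=O(k)$ if every point has $\Omega(n/k)$ other points within a constant multiple of the bandwidth. The next section shows that this kernel needs some assumption of this kind.

\section{Hardness Beyond the Threshold}

For a finite set in $\mathbb{Z}^3$, its \emph{$\kappa$-graph} has weights $\kappa(\|x-y\|_2)$.

\begin{theorem}\label{thm:hard}
Fix $p>2$ and a kernel $\kappa\geq0$ with $\kappa(1)>0$ and $\kappa(r)=O(r^{-p})$ on $[1,\infty)$. For non-decreasing $\alpha$, a polynomial-time $\alpha(n)$-approximation for Dasgupta's cost on $\kappa$-graphs gives a polynomial-time $O(\alpha(n^{O(1)}))$-approximation on unweighted cubic graphs.
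\end{theorem}

\begin{proof}
Let $G_0$ be a simple cubic graph on $\{1,\dots,n_0\}$. The optimal cost is additive over components~\cite{Das16}, so we assume that $G_0$ is connected. In any tree, removing the edges with $h_\tree>t$ leaves components of size at most $t$. There are therefore at least $n_0/t-1$ such edges, and summing over $t$ gives $\OPT_{G_0}=\Omega(n_0\log n_0)$. The hidden constants below depend on $\kappa$ and $p$.

\emph{Step 1: the point set.} Place vertex $i$ at $(3i,0,0)$, and give its three edges the ports $(3i-1,0,0)$, $(3i,0,0)$ and $(3i+1,0,0)$. Give the edges distinct heights $z_e\in\{n_0+1,\dots,5n_0/2\}$. Route each edge $e$ from one endpoint to its port $(x,0,0)$, and then along the axis-parallel segments
\[
(x,0,0)\to(x,0,z_e)\to(x,1,z_e)\to(x',1,z_e)\to(x',0,z_e)\to(x',0,0)
\]
to its other port and its other endpoint. These lattice paths are internally disjoint, and their lengths lie between $2n_0$ and $9n_0$.

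Scale the drawing by $M\triangleq\lceil n_0^{4/(p-2)}\rceil$, and take all integer points on it. Joining consecutive points gives an unweighted subdivision $H$ of $G_0$. With $L\triangleq n_0M$, every edge of $G_0$ becomes a path of length between $2L$ and $9L$, and $H$ has $n\leq14n_0L$ vertices. Let $G$ be the $\kappa$-graph of these points.

\emph{Step 2: every tree satisfies $\COST_G(\tree)=\Theta(\COST_H(\tree))$.} The lower bound holds because every edge of $H$ has weight $\kappa(1)$ in $G$. For the upper bound, the pairs at Euclidean distance at least $M$ have total weight
\[
O(n^2M^{-p})=O(n_0^4M^{2-p})=O(1).
\]
They contribute $O(n)=O(\COST_H(\tree))$.

Disjoint unit segments of the lattice are at distance at least $1$. So a pair $x,y$ with $\|x-y\|_2<M$ lies on one scaled segment, or on two that share an endpoint. It is joined in $H$ by a path of some length $r\leq\sqrt2\|x-y\|_2<2M$, and its weight is $O(r^{-p})$. Moreover, $h_\tree(x,y)$ is at most the sum of $h_\tree$ over the edges of this path. Vertices of degree three are at least $2L$ apart in $H$, so each edge of $H$ lies on $O(r)$ such paths of length $r$. It is charged a total weight of $O(\sum_rr^{1-p})$, which is $O(1)$ because $p>2$.

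\emph{Step 3: $\OPT_H=O(L)\cdot\OPT_{G_0}$.} Assign the inner vertices of each path to one of its endpoints. Each vertex of $G_0$ then owns at most three paths and at most $28L$ vertices. Separating these paths and halving them recursively costs $O(L\log L)$. Substituting the resulting trees for the leaves of an optimal tree of $G_0$ gives
\[
\OPT_H\leq28L\cdot\OPT_{G_0}+O(n_0L\log L).
\]
The last term is $O(L)\cdot\OPT_{G_0}$, since $\log L=O(\log n_0)$.

\emph{Step 4: recovering a tree of $G_0$.} Given a tree $\tree$ of $H$, let $a_e$ be the maximum of $h_\tree$ over the edges on the path of $e$. Process the edges of $G_0$ in increasing order of $a_e$, merging the components of their endpoints. These merges form a tree $\tree_0$.

Suppose that the component of $e$ has $c\geq2$ vertices just after $e$ is processed. The paths of its processed edges contain at least $2L(c-1)\geq cL$ vertices of $H$. All pairs among these vertices have $h_\tree\leq a_e$, and so $cL\leq a_e$. Hence $h_{\tree_0}(e)\leq c\leq a_e/L$, which gives $\COST_{G_0}(\tree_0)\leq\COST_H(\tree)/L$.

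Combining Steps 2--4 proves the theorem.
\end{proof}

Theorem~\ref{thm:hard} is unconditional. To derive \textsf{NP}-hardness we use the following result, which Bonnet obtains from the hardness of uniform sparsest cut~\cite{OAI26}. Both sources are recent preprints, and only the hardness claims in the two corollaries below depend on them.

\begin{lemma}[{\cite[Lemmas 3, 4 and Proposition 6]{Bon26}}]\label{lem:bonnet}
There are constants $C,\delta>0$ such that, for every fixed integer $h\geq1$, a 3-CNF formula can be mapped in polynomial time to a simple cubic graph $G_0$ on $n_0$ vertices and an integer $s\geq1$ with the following properties.
\begin{itemize}
\item If the formula is satisfiable, then $G_0$ has an \HC\ tree in which, for every leaf, the ancestors of that leaf together separate at most $Cs$ edges.
\item Otherwise, every set of $\xi n_0$ vertices has at least $\delta hs\cdot\xi(1-\xi)$ outgoing edges.
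\end{itemize}
\end{lemma}

\begin{corollary}\label{cor:np}
For every kernel as in Theorem~\ref{thm:hard}, it is \textsf{NP}-hard to approximate Dasgupta's cost on $\kappa$-graphs within any constant factor. This includes the Gaussian kernel, and $p$-metric graphs for every $p>2$.
\end{corollary}

\begin{proof}
In the first case of Lemma~\ref{lem:bonnet}, summing over the leaves gives $\OPT_{G_0}\leq Csn_0$. In the second case, every tree has a cluster of size between $n_0/3$ and $2n_0/3$. Its outgoing edges cost at least $2\delta hsn_0/27$. Since $h$ is arbitrary, the statement follows from Theorem~\ref{thm:hard}.
\end{proof}

The threshold can also be stated without any metric. Call a graph with positive weights on all pairs \emph{$g$-transitive} if
\[
w(u,z)\geq\frac1g\cdot\min\{w(u,v),w(v,z)\}\qquad\text{for all distinct }u,v,z.
\]
The case $g=1$ describes ground-truth inputs.

\begin{corollary}
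On $g$-transitive graphs, Dasgupta's cost has a polynomial-time $O(1)$-approximation for every fixed $g<4$. For every fixed $g>4$, every constant ratio is \textsf{NP}-hard to achieve.
\end{corollary}

\begin{proof}
Let $g<4$ and $p=\max\{1,\log_2g\}$. Then $\varrho\triangleq w^{-1/p}$ satisfies $\varrho(u,z)\leq2\max\{\varrho(u,v),\varrho(v,z)\}$. Frink's lemma~\cite{Fri37} states that, under this inequality, the shortest-path metric $\dist$ of $\varrho$ satisfies $\varrho/4\leq\dist\leq\varrho$. Hence $w\leq\dist^{-p}\leq16w$, and we apply Theorem~\ref{thm:fast} to the weights $\dist^{-p}$.

For $g>4$, the kernel $r^{-p}$ with $p=\log_2g>2$ gives $g$-transitive graphs, and Corollary~\ref{cor:np} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARV09} S.~Arora, S.~Rao, U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM}, 2009.
\bibitem{AV23} Y.~Azar, D.~Vainstein. Multi layer peeling for linear arrangement and hierarchical clustering. \emph{ICALP}, 2023.
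\bibitem{Bak94} B.~Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 1994.
\bibitem{BBC04} N.~Bansal, A.~Blum, S.~Chawla. Correlation clustering. \emph{Machine Learning}, 2004.
\bibitem{BRS11} B.~Barak, P.~Raghavendra, D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem{Bon26} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.
\bibitem{CC17} M.~Charikar, V.~Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. \emph{SODA}, 2017.
\bibitem{CCNY19} M.~Charikar, V.~Chatziafratis, R.~Niazadeh, G.~Yaroslavtsev. Hierarchical clustering for Euclidean data. \emph{AISTATS}, 2019.
\bibitem{CKM17} V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn. Hierarchical clustering beyond the worst-case. \emph{NeurIPS}, 2017.
\bibitem{CKMM19} V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn, C.~Mathieu. Hierarchical clustering: objective functions and algorithms. \emph{J. ACM}, 2019.
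\bibitem{Das16} S.~Dasgupta. A cost function for similarity-based hierarchical clustering. \emph{STOC}, 2016.
\bibitem{DMM06} P.~Drineas, M.~Mahoney, S.~Muthukrishnan. Sampling algorithms for $\ell_2$ regression and applications. \emph{SODA}, 2006.
\bibitem{FK99} A.~Frieze, R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.
\bibitem{Fri37} A.~H.~Frink. Distance functions and the metrization problem. \emph{Bull. AMS}, 1937.
\bibitem{GS11} V.~Guruswami, A.~K.~Sinop. Lasserre hierarchy, higher eigenvalues, and approximation schemes for graph partitioning and quadratic integer programming with PSD objectives. \emph{FOCS}, 2011.
\bibitem{KKLMW} M.~Kapralov, A.~Kumar, S.~Lattanzi, A.~Mousavifar, W.~Wrzos-Kaminska. Approximating Dasgupta cost in sublinear time from a few random seeds. arXiv:2207.02581.
\bibitem{LMS23} S.~Laenen, B.-A.~Manghiuc, H.~Sun. Nearly-optimal hierarchical clustering for well-clustered graphs. \emph{ICML}, 2023. arXiv:2306.09950.
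\bibitem{MS21} B.-A.~Manghiuc, H.~Sun. Hierarchical clustering: $O(1)$-approximation for well-clustered graphs. \emph{NeurIPS}, 2021.
\bibitem{NS86} C.~Newman, L.~Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\leq2$. \emph{Comm. Math. Phys.}, 1986.
\bibitem{OAI26} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, September 2026.
\bibitem{RP17} A.~Roy, S.~Pokutta. Hierarchical clustering via spreading metrics. \emph{JMLR}, 2017.
\bibitem{VCC21} D.~Vainstein, V.~Chatziafratis, G.~Citovsky, A.~Rajagopalan, M.~Mahdian, Y.~Azar. Hierarchical clustering via sketches and hierarchical correlation clustering. \emph{AISTATS}, 2021.
\end{thebibliography}

\appendix

\section{Omitted Details of Section~\ref{sec:framework}}\label{app}

\subsection{Proof of Lemma~\ref{lem:reduction}}

Let $\tree^*$ be an optimal tree of $G$, and write $h^*\triangleq h_{\tree^*}$. We first show that $\tree^*$ induces a cheap labelling of every instance.

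\begin{lemma}\label{lem:template}
Every instance has a template and a feasible labelling $\sigma_S^*$ with the following property. Any pair $u,v$ with different labels satisfies $h^*(u,v)>t$ and
\[
c_{\sigma_S^*}(u,v)\leq(1+\eps)\min\{h^*(u,v),|S|\}+\beta t.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{Q}_j$ be the partition of $S$ into the classes of the relation ``$u=v$ or $h^*(u,v)\leq s_j$''. These partitions are nested, and every class of $\mathcal{Q}_j$ has size at most $s_j$.

We construct the template from its root, which has height $\Lambda$ and represents $S$. To obtain the children of a node of height $j+1$, start from the classes of $\mathcal{Q}_j$ inside it. Then repeatedly merge two parts whose union has size at most $s_j$. Every node of height $j$ is thus a union of classes of $\mathcal{Q}_j$ and has size at most $s_j$. Labelling each vertex by its leaf is feasible.

At most one child of a node has size at most $s_j/2$. So the number of nodes of height $j$ exceeds the number of height $j+1$ by at most $2|S|/s_j\leq2^{J+2}$. Hence there are at most $q$ nodes in total.

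If the labels of $u$ and $v$ have their lowest common ancestor at height $j\geq1$, then $u$ and $v$ lie in different classes of $\mathcal{Q}_{j-1}$. Thus $h^*(u,v)>s_{j-1}\geq t$. Also $|S|>s_{j-1}$ by the choice of $\Lambda$. Since $s_j=(1+\eps)s_{j-1}$, the statement follows.
\end{proof}

\paragraph{The algorithm.}
For an offset $o\in\{0,\dots,J-1\}$, call the numbers $2^{o+iJ}$, $i\geq0$, the \emph{thresholds}. Start with the single piece $V$, and process the thresholds $t<n$ in decreasing order.

For every piece $S$ with $|S|>2t$, run the given algorithm on all templates, and keep the cheapest $(1+2\eps)$-feasible labelling $\sigma_S$ that it returns. Split $S$ according to this template, making the splits binary in an arbitrary way. The label classes become the new pieces.

After threshold $t$ all pieces have size at most $2t$, so every call is made on a valid instance. The final pieces have size at most $2^{o+1}\leq2^J$, and we solve them optimally by enumeration. Let $Y$ be their total cost. We output the best of the $J$ resulting trees. For each offset fewer than $n$ pieces are split, which bounds the number of calls.

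\paragraph{The analysis.}
Fix an offset, and let $\tree$ be its tree. Suppose that an edge $e$ is cut by a labelling at threshold $t_e$, and write its value $c_{\sigma_S}(e)$ as $s_e+\beta t_e$. Then $h_\tree(e)\leq(1+2\eps)s_e$.

At each later threshold $t$, the edge $e$ leaves at most two pieces, and $2^Jt$ runs through $t_e,2^{-J}t_e,\dots$. So $e$ contributes at most
\[
2\cdot\frac\beta4\cdot2t_e\cdot w(e)=\beta t_e\,w(e)
\]
to the additive terms of all calls together. This equals its own penalty. Summing the guarantees of all calls and cancelling the penalties gives
\[
\sum_{e\text{ cut by a labelling}}w(e)\,s_e\leq\alpha\sum_S\cost(\sigma_S^*).
\]
Therefore,
\begin{equation}\label{eq:total}
\COST_G(\tree)\leq\alpha(1+2\eps)\Big(\sum_S\cost(\sigma_S^*)+Y\Big).
\end{equation}

We bound the bracket edge by edge, using the restrictions of $\tree^*$ to the final pieces for $Y$. By Lemma~\ref{lem:template}, an edge $e$ contributes only at thresholds $t<h^*(e)$. Its contributions per unit of weight are as follows.
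\begin{itemize}
\item At the largest such threshold, it contributes at most $(1+\eps)h^*(e)+\beta t$.
\item At each smaller threshold, it contributes at most $2(1+\eps)2^Jt+\beta t$. Here $2^Jt$ is the preceding threshold, which is also below $h^*(e)$.
\item To $Y$, it contributes at most $\min\{h^*(e),2\cdot2^o\}$.
\end{itemize}
The total is at most
\[
(1+\eps)h^*(e)+(3+\beta)\sum_{\text{thresholds }t<h^*(e)}t.
\]
Every power of two that is at least $1$ is a threshold for exactly one offset. Hence the last sum has average at most $2h^*(e)/J$ over the offsets. By the choice of $J$, the bracket in~\eqref{eq:total} has average at most $(1+2\eps)\OPT_G$, which proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:solver}}

We may assume that $k\leq|\mathcal{C}|$. The algorithm guesses approximations of the vectors $\mathbf{P}x_N$, solves a convex program, and rounds its solution independently.

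\paragraph{Step 1: guessing.}
Write $\mathbf{P}=\mathbf{F}\mathbf{F}^\top$, where $\mathbf{F}$ has $k$ orthonormal columns and rows $F_A\in\mathbb{R}^k$. Let $\nu_A\triangleq\|F_A\|^2/k$, which is a probability distribution on the cells. Sample $r\triangleq\lceil16k^2+16k/\eta\rceil$ cells $A_1,\dots,A_r$ independently from $\nu$, and define
\[
\mathbf{G}\triangleq\frac1r\sum_{i=1}^r\frac{F_{A_i}F_{A_i}^\top}{\nu_{A_i}},\qquad
\phi(x)\triangleq\frac1r\sum_{i=1}^r\frac{F_{A_i}\,x(A_i)}{\nu_{A_i}},\qquad
\hat x_N\triangleq\mathbf{F}\mathbf{G}^{-1}\phi(x_N).
\]
We discard the sample if $\mathbf{G}$ is singular. With $e_N\triangleq(\mathbf{I}-\mathbf{P})x_N$, we have
\[
\hat x_N-\mathbf{P}x_N=\mathbf{F}\mathbf{G}^{-1}\phi(e_N).
\]
Since $\E[\mathbf{G}]=\mathbf{I}$ and $\E[\phi(e_N)]=\mathbf{F}^\top e_N=0$, independence gives
\[
\E\|\mathbf{G}-\mathbf{I}\|_F^2\leq\frac{k^2}r,\qquad\E\|\phi(e_N)\|^2\leq\frac kr\|e_N\|^2.
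\]
By Markov's inequality, with probability at least $1/2$ we have both $\|\mathbf{G}-\mathbf{I}\|\leq1/2$ and $\sum_Ny_N\|\phi(e_N)\|^2\leq(\eta/4)\sum_Ny_N\|e_N\|^2$. In that case,
\begin{equation}\label{eq:regress}
\sum_Ny_N\|\hat x_N-\mathbf{P}x_N\|^2\leq\eta\sum_Ny_N\|e_N\|^2.
\end{equation}

The vectors $\hat x_N$ depend on $\sigma$ only through the labels of the sampled cells. Let $\gamma\triangleq\eta\eps^2/(8q^2)$, and call a cell \emph{heavy} if it has more than $\gamma t$ vertices. There are at most $q/\gamma$ heavy cells. We enumerate all labels of the sampled and the heavy cells, which gives at most $q^{r+q/\gamma}$ choices. From now on we consider the choice that agrees with $\sigma$.

\paragraph{Step 2: the convex program.}
The variables are a probability distribution over the labels for every cell, fixed to the guessed label for heavy cells. Let $z_N(A)$ be the probability that the label of $A$ lies below $N$, and let $\xi_N(A)\triangleq\sqrt{\mu_A}\,z_N(A)$. For every node $N$ of height $j$, we require that $\sum_A|A|z_N(A)\leq b\cdot s_j$.

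With $\mathbf{Q}\triangleq\rho(\mathbf{I}-\mathbf{P})+\Gamma\mathbf{P}$, we minimise
\[
U\triangleq\sum_Ny_N\Big(\sum_Aw(A,S\setminus A)\,z_N(A)-\xi_N^\top\mathbf{M}\xi_N+(\xi_N-\hat x_N)^\top\mathbf{Q}(\xi_N-\hat x_N)\Big).
\]
This objective is convex because $\mathbf{Q}\succeq\mathbf{M}$. The labelling $\sigma$ satisfies the constraints, and $\hat x_N$ lies in the range of $\mathbf{P}$. So by~\eqref{eq:cost} and~\eqref{eq:regress}, the minimum satisfies
\[
U\leq\cost(\sigma)+\sum_Ny_N\big(\rho\|e_N\|^2+\Gamma\|\mathbf{P}x_N-\hat x_N\|^2\big)
\leq\cost(\sigma)+(\rho+\eta\Gamma)\sum_Ny_N\|e_N\|^2.
\]

\paragraph{Step 3: rounding.}
Draw the label of every cell independently from its distribution. The expected weight between the vertices labelled below $N$ and the rest of $S$ is
\[
\sum_A\sum_{B\neq A}w(A,B)\,z_N(A)\big(1-z_N(B)\big)=\sum_Aw(A,S\setminus A)\,z_N(A)-\xi_N^\top\mathbf{M}\xi_N.
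\]
Since $\mathbf{Q}\succeq0$, the expected cost is at most $U$. By Markov's inequality, the cost is at most $(1+\eta)U$ with probability at least $\eta/2$.

Only the cells that are not heavy are labelled at random. So the number of vertices below any node has variance at most $\gamma t|S|\leq\gamma qt^2$. By Chebyshev's inequality and a union bound, the labelling fails to be $(b+\eps)$-feasible with probability at most $\gamma q^2/\eps^2=\eta/8$.

Hence one run of the three steps succeeds with probability $\Omega(\eta)$. We repeat it $O(\eta^{-1}\log n)$ times and return the cheapest $(b+\eps)$-feasible labelling found. \qed

\end{document}
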